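\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\MC}{\operatorname{MaxCut}}
\newcommand{\MB}{\operatorname{MaxBis}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\CM}{\widehat G}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title[Maximum cut and maximum bisection by rewiring]{A short proof that maximum cut and maximum bisection agree asymptotically in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

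\begin{abstract}
We give a short proof of a theorem of Aronow and Lopatto: for each fixed $d$, the expected maximum cut and the expected maximum bisection of a random $d$-regular graph, divided by the number of vertices, converge to the same limit. The proof rewires the configuration model, one edge at a time, into many small independent blocks. No rewiring step increases the expected maximum bisection, and few half-edges are left unpaired. Once the blocks are disconnected, their maximum cuts can be oriented to form an almost exact bisection. The existence and the equality of the two limits then follow from a single inequality. No interpolation theorem or earlier convergence theorem for cuts is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a multigraph whose vertex set $V$ has even size. For $S\subseteq V$, write $\cut_G(S)$ for the number of edges joining $S$ to $V\setminus S$, counted with multiplicity, and put
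\[
  \MC(G)=\max_{S\subseteq V}\cut_G(S),
  \qquad
  \MB(G)=\max_{\substack{S\subseteq V\\ |S|=|V|/2}}\cut_G(S).
\]
Clearly $\MB(G)\leq\MC(G)$.

For even $n>d$, let $G_{n,d}$ denote a uniformly random simple $d$-regular graph on $[n]$. Bayati, Gamarnik, and Tetali \cite{BGT2013} proved that its maximum cut has a limiting density, and Huang \cite{Huang2018} did the same for its maximum bisection. Dembo, Montanari, and Sen \cite{DMS2017} showed that the two densities agree up to $o(\sqrt d)$ as $d\to\infty$. Answering a question of Bandeira, Aronow and Lopatto \cite[Theorem~1.1]{AL2026} recently proved that they are equal for every $d$.

We give a simpler proof of their result.

\begin{theorem}[Aronow--Lopatto]\label{thm:main}
Fix an integer $d\geq1$. There exists a constant $b_d$ such that, along even $n\to\infty$,
\[
  \frac1n\E\MC(G_{n,d})\longrightarrow b_d
  \qquad\text{and}\qquad
  \frac1n\E\MB(G_{n,d})\longrightarrow b_d.
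\]
In particular, $\E\MC(G_{n,d})-\E\MB(G_{n,d})=o(n)$.
\end{theorem}

The argument in \cite{AL2026} compares cuts of a fixed cardinality on $n$ vertices with bisections on $2n$ vertices, and then takes a union bound over the cardinalities. It imports two theorems: Salez's interpolation inequality \cite{Salez2016}, in the form stated by Huang, and Huang's convergence theorem. The proof below uses neither theorem, and needs no auxiliary constrained cut problem or tail bound. The only result it quotes is the classical fact that the configuration model is simple with probability bounded away from zero.

\subsection{Proof sketch}
Let $\CM_{n,d}$ be the $d$-regular configuration model, and for even $n$ set
\[
  B_n=\E\MB(\CM_{n,d}),
  \qquad
  C_n=\E\MC(\CM_{n,d}).
\]
We show that, for all even $n\geq m\geq2$,
\begin{equation}\label{eq:key}
  B_n\geq
  \Bigl\lfloor\frac nm\Bigr\rfloor C_m
  -\Bigl\lceil\frac nm\Bigr\rceil\sqrt{dm}
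  -\frac{dm}{2}.
\end{equation}
Sending first $n$ and then $m$ to infinity gives $\liminf B_n/n\geq\limsup C_m/m$. Since $B_n\leq C_n$, both sequences converge and their limits coincide.

To prove \eqref{eq:key}, divide the vertices into blocks of size $m$, with at most one smaller block. Repeat the following step: delete an edge between two blocks, choose one of these blocks by a fair coin, and draw two of its free half-edges \emph{with replacement}. Join them if they are distinct, and otherwise do nothing. Because the two draws are independent, a sum-of-squares inequality shows that the expected maximum bisection does not increase. A one-line second-moment calculation shows that each block ends with $O(\sqrt{dm})$ free half-edges on average. Pairing these inside the blocks leaves independent configuration models, whose maximum cuts are easy to balance against each other.

This is an instance of the interpolation method of Guerra and Toninelli \cite{GT2002}, in the combinatorial form introduced in \cite{BGT2013}. The use of a fair coin to trade an edge between blocks for an edge inside a block comes from Salez \cite[Section~3]{Salez2016}. The partition identity behind Lemma~\ref{lem:increment} appears for maximum cut in \cite{Salez2016}, for constrained bisections in \cite[Section~5]{Huang2018}, and for arbitrary cut families in \cite[Lemma~3.1]{AL2026}. From \cite{AL2026} we also take the idea of balancing a cut by complementing it on a block, and the transfer to simple graphs. The passage to the limit in \eqref{eq:key} imitates the usual proof of Fekete's lemma.

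The simplification comes from two changes. The first is drawing with replacement. Salez draws distinct half-edges, which creates an error at every step; to control it, he keeps a reserve of free half-edges and stops a random walk before the reserve runs low. Our step has no error and is always possible, so there is no reserve and no stopping time. The second change is to interpolate $\MB$ itself over many blocks. Balancing then becomes deterministic, and convergence needs no separate proof.

\subsection{Organization}
Section~\ref{sec:setup} fixes notation and proves the one-edge inequality. Section~\ref{sec:rewiring} analyzes the rewiring process. Section~\ref{sec:limit} deduces \eqref{eq:key} and the common limit for the configuration model, and Section~\ref{sec:simple} passes to simple graphs.

\section{Configuration model and edge increments}\label{sec:setup}

Throughout, $d\geq1$ is fixed and $n$ is even. Give each vertex of $[n]$ its own $d$ labeled half-edges. A \emph{pairing} is a collection of disjoint pairs of half-edges. A half-edge in none of the pairs is \emph{free}, and a pairing with no free half-edges is \emph{complete}. Reading each pair as an edge turns a pairing $P$ into a multigraph on $[n]$, whose maximum bisection we denote by $\MB(P)$. The configuration model $\CM_{n,d}$ is the multigraph of a uniform complete pairing.

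Write $G+uv$ for $G$ with one additional edge from $u$ to $v$. If $u=v$, this edge is a loop and affects no cut.

\begin{lemma}\label{lem:increment}
Let $G$ be a multigraph on $[n]$. Let $u,u',v,v'$ be independent random vertices, where $u,u'$ have law $\mu$ and $v,v'$ have law $\nu$. Then
\begin{equation}\label{eq:increment}
  \tfrac12\E\MB(G+uu')+\tfrac12\E\MB(G+vv')\leq\E\MB(G+uv).
\end{equation}
\end{lemma}

\begin{proof}
Call two vertices equivalent if no maximum bisection of $G$ separates them, and let $W_1,\dots,W_q$ be the equivalence classes. Cut sizes are integers, and a new edge $xy$ adds one to exactly those cuts that separate $x$ from $y$. It therefore raises $\MB$ by one if some maximum bisection separates $x$ from $y$, and leaves $\MB$ unchanged otherwise. That is,
\[
  \MB(G+xy)=\MB(G)+1-\sum_{s=1}^q\1_{\{x\in W_s\}}\1_{\{y\in W_s\}}.
\]
Hence the right side of \eqref{eq:increment} exceeds the left side by
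$\frac12\sum_s\bigl(\mu(W_s)-\nu(W_s)\bigr)^2\geq0$.
\end{proof}

\section{A rewiring comparison with independent blocks}\label{sec:rewiring}

In this section we compare the configuration model with a disjoint union of smaller ones. We define the rewiring process, follow the maximum bisection and the number of free half-edges along it, and then identify its endpoint.

\subsection{The rewiring process}
Partition $[n]$ into blocks $V_1,\dots,V_k$ of even sizes $n_1,\dots,n_k$. Each half-edge belongs to the block of its vertex. A \emph{cross pair} is a pair of half-edges from different blocks.

Let $P_0$ be a uniform complete pairing. If $P_t$ has no cross pair, set $P_{t+1}=P_t$. Otherwise, form $P_{t+1}$ from $P_t$ as follows.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.2em]
\item\label{step:delete} Delete a uniformly chosen cross pair, so that its two half-edges become free.
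\item\label{step:coin} Choose one of the two blocks of the deleted pair by a fair coin.
\item\label{step:add} Draw two free half-edges of the chosen block, independently and uniformly. If they are distinct, pair them. If they coincide, add nothing.
\end{enumerate}
The draws in \ref{step:add} are always possible, since \ref{step:delete} has just freed a half-edge in the chosen block. Each such step removes one cross pair and creates none. Thus $P_T$ has no cross pair for $T=dn/2$.

Let $\Gamma$ be the group of all permutations of the half-edges that keep each half-edge in its block. The law of $P_0$ is $\Gamma$-invariant, and the rules above treat all half-edges of a block alike. By induction, the law of every $P_t$ is $\Gamma$-invariant.

\begin{lemma}\label{lem:monotone}
For every $t\geq0$, we have $\E\MB(P_{t+1})\leq\E\MB(P_t)$.
\end{lemma}

\begin{proof}
Nothing changes on the event that $P_t$ has no cross pair. On the complementary event, condition on the pairing $Q$ that remains after \ref{step:delete} and on the indices $i<j$ of the blocks of the deleted pair, but not on that pair itself. Let $F_i$ and $F_j$ be the sets of free half-edges of $Q$ in these blocks.

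We claim that the deleted pair is conditionally uniform on $F_i\times F_j$. Indeed, if $Q$ has $c$ cross pairs and $(x,y)\in F_i\times F_j$, then the probability that $\{x,y\}$ is deleted and $Q$ remains equals
\[
  \frac{1}{c+1}\,\Pp\bigl(P_t=Q\cup\{\{x,y\}\}\bigr).
\]
This does not depend on $(x,y)$, because permutations of $F_i$ and of $F_j$ lie in $\Gamma$ and fix $Q$.

Apply Lemma~\ref{lem:increment} to the multigraph of $Q$, taking for $\mu$ and $\nu$ the laws of the vertex of a uniform element of $F_i$ and of $F_j$, respectively. By the claim, the right side of \eqref{eq:increment} is the conditional expectation of $\MB(P_t)$. By \ref{step:coin} and \ref{step:add}, the left side is the conditional expectation of $\MB(P_{t+1})$: when the two draws coincide, adding nothing has the same effect on $\MB$ as adding a loop. Averaging over the conditioning finishes the proof.
\end{proof}

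\begin{lemma}\label{lem:free}
For each $i$, the expected number of free half-edges of $P_T$ in $V_i$ is at most $\sqrt{3dn_i}$.
\end{lemma}

\begin{proof}
Let $R_t$ be the number of free half-edges of $P_t$ in $V_i$. Then $R_0=0$, and $R_t$ changes only at steps whose deleted pair meets $V_i$. There are at most $dn_i$ such steps, since every deleted pair belongs to $P_0$ and is deleted only once.

Condition on $P_t$ and on a deleted pair that meets $V_i$, and write $r=R_t$. After the deletion, $V_i$ has $r+1$ free half-edges. Two of them are then paired with probability $\frac12\cdot\frac r{r+1}$, in which case $R_{t+1}=r-1$; otherwise $R_{t+1}=r+1$. The conditional expectation of $R_{t+1}^2$ is therefore
\[
  (r+1)^2-4r\cdot\frac{r}{2(r+1)}
  =r^2+1+\frac{2r}{r+1}
  \leq r^2+3.
\]
Taking expectations and summing over $t$ gives $\E R_T^2\leq3dn_i$, and so $\E R_T\leq\sqrt{3dn_i}$.
\end{proof}

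\subsection{The disconnected endpoint}
Pairing the remaining half-edges now gives the comparison we need.

\begin{proposition}\label{prop:blocks}
Let $G_1,\dots,G_k$ be independent $d$-regular configuration models on $V_1,\dots,V_k$. Then
\[
  \E\MB(G_1\sqcup\dots\sqcup G_k)\leq B_n+\sum_{i=1}^k\sqrt{dn_i}.
\]
\end{proposition}

\begin{proof}
Since $dn_i$ is even and $P_T$ has no cross pair, each block has an even number of free half-edges. Pair them uniformly at random within each block, independently across blocks, and call the result $P^*$. This is a complete pairing without cross pairs, and its law is $\Gamma$-invariant. As $\Gamma$ acts transitively on such pairings, $P^*$ is uniform among them. Its multigraph therefore has the law of $G_1\sqcup\dots\sqcup G_k$.

Each added pair uses two free half-edges and raises $\MB$ by at most one. Lemmas~\ref{lem:free} and~\ref{lem:monotone} now yield
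\[
  \E\MB(P^*)
  \leq\E\MB(P_T)+\frac12\sum_{i=1}^k\sqrt{3dn_i}
  \leq B_n+\sum_{i=1}^k\sqrt{dn_i}.
  \qedhere
\]
\end{proof}

\section{Balancing and the configuration-model limit}\label{sec:limit}

For a disjoint union of small graphs, the bisection constraint costs very little. Together with Proposition~\ref{prop:blocks}, this observation gives \eqref{eq:key} and the common limit.

\begin{lemma}\label{lem:balance}
Let $G=G_1\sqcup\dots\sqcup G_k$ be a $d$-regular multigraph on $[n]$, where the vertex set $V_i$ of each $G_i$ has size at most $m$. Then
\[
  \MB(G)\geq\sum_{i=1}^k\MC(G_i)-\frac{dm}2.
\]
\end{lemma}

\begin{proof}
Choose $S_i\subseteq V_i$ attaining $\MC(G_i)$, and let $\delta_i=|S_i|-|V_i|/2\in[-m/2,m/2]$. Replacing $S_i$ by $V_i\setminus S_i$ preserves the cut and reverses the sign of $\delta_i$. We may thus arrange, for $i=2,\dots,k$ in turn, that $\delta_i(\delta_1+\dots+\delta_{i-1})\leq0$. All partial sums then lie in $[-m/2,m/2]$. The set $S=\bigcup_iS_i$ has cut size $\sum_i\MC(G_i)$, and adding or removing at most $m/2$ vertices brings its cardinality to $n/2$. Each vertex moved costs at most $d$ cut edges.
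\end{proof}

\begin{theorem}\label{thm:configuration}
Inequality \eqref{eq:key} holds for all even $n\geq m\geq2$. Consequently, $B_n/n$ and $C_n/n$ converge to a common limit $b_d$ along even $n$.
\end{theorem}

\begin{proof}
Partition $[n]$ into $\lfloor n/m\rfloor$ blocks of size $m$ and, if $m$ does not divide $n$, one smaller block. All $\lceil n/m\rceil$ blocks have even size. Proposition~\ref{prop:blocks} and Lemma~\ref{lem:balance} give
\[
  B_n+\Bigl\lceil\frac nm\Bigr\rceil\sqrt{dm}
  \geq\E\MB(G_1\sqcup\dots\sqcup G_k)
  \geq\Bigl\lfloor\frac nm\Bigr\rfloor C_m-\frac{dm}2,
\]
which is \eqref{eq:key}. Dividing by $n$ and letting $n\to\infty$ with $m$ fixed, we find
\[
  \liminf_{n}\frac{B_n}n\geq\frac{C_m}m-\sqrt{\frac dm}.
\]
Hence $\liminf_nB_n/n\geq\limsup_mC_m/m$, both limits being taken along even integers. Since $0\leq B_n\leq C_n\leq dn/2$, the two sequences converge to the same finite limit.
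\end{proof}

\section{Transfer to simple graphs}\label{sec:simple}

It remains to remove loops and multiple edges. Let $\mathsf S_n$ be the event that $\CM_{n,d}$ has neither. Each simple $d$-regular graph on $[n]$ corresponds to $(d!)^n$ complete pairings, so the law of $\CM_{n,d}$ given $\mathsf S_n$ is that of $G_{n,d}$. By the theorem of Bender and Canfield \cite{BC1978} and Bollob\'as \cite{Bollobas1980}, for fixed $d\geq1$ and even $n\to\infty$,
\begin{equation}\label{eq:simple}
  \Pp(\mathsf S_n)\longrightarrow e^{-(d^2-1)/4}>0.
\end{equation}
We combine this with a standard variance bound (compare \cite[Theorem~2.19]{Wormald1999}), whose proof we include.

\begin{lemma}\label{lem:variance}
If $Z$ is $\MC(\CM_{n,d})$ or $\MB(\CM_{n,d})$, then $\Var Z\leq2dn$.
\end{lemma}

\begin{proof}
Order the half-edges, and reveal the pairing in $dn/2$ rounds, each of which discloses the partner of the first half-edge $h$ not yet known to be paired. Given the earlier rounds, let $x$ and $y$ be two candidates for this partner. Transposing $x$ and $y$ is a bijection from the completions containing $\{h,x\}$ to those containing $\{h,y\}$. It replaces two edges by two others, so it changes every cut size, and hence $Z$, by at most $2$. The Doob martingale of $Z$ thus has $dn/2$ orthogonal increments, each at most $2$ in absolute value.
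\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For either choice of $Z$, Lemma~\ref{lem:variance} and \eqref{eq:simple} give
\[
  \bigl|\E[Z\mid\mathsf S_n]-\E Z\bigr|
  \leq\frac{\E|Z-\E Z|}{\Pp(\mathsf S_n)}
  \leq\frac{\sqrt{2dn}}{\Pp(\mathsf S_n)}
  =o(n).
\]
Therefore $\E\MC(G_{n,d})=C_n+o(n)$ and $\E\MB(G_{n,d})=B_n+o(n)$. By Theorem~\ref{thm:configuration}, both are $b_dn+o(n)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AL2026}
P.~M. Aronow and P.~Lopatto, \emph{Maximum cut and maximum bisection in random regular graphs}, preprint (2026), arXiv:2609.19057.

\bibitem{BGT2013}
M.~Bayati, D.~Gamarnik, and P.~Tetali, \emph{Combinatorial approach to the interpolation method and scaling limits in sparse random graphs}, Ann. Probab. \textbf{41} (2013), 4080--4115.

\bibitem{BC1978}
E.~A. Bender and E.~R. Canfield, \emph{The asymptotic number of labeled graphs with given degree sequences}, J. Combin. Theory Ser. A \textbf{24} (1978), 296--307.

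\bibitem{Bollobas1980}
B.~Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. \textbf{1} (1980), 311--316.

\bibitem{DMS2017}
A.~Dembo, A.~Montanari, and S.~Sen, \emph{Extremal cuts of sparse random graphs}, Ann. Probab. \textbf{45} (2017), 1190--1217.

\bibitem{GT2002}
F.~Guerra and F.~L. Toninelli, \emph{The thermodynamic limit in mean field spin glass models}, Comm. Math. Phys. \textbf{230} (2002), 71--79.

\bibitem{Huang2018}
B.~Huang, \emph{Convergence of maximum bisection ratio of sparse random graphs}, Electron. Commun. Probab. \textbf{23} (2018), arXiv:1802.01619.

\bibitem{Salez2016}
J.~Salez, \emph{The interpolation method for random graphs with prescribed degrees}, Combin. Probab. Comput. \textbf{25} (2016), 436--447, arXiv:1404.6647.

\bibitem{Wormald1999}
N.~C. Wormald, \emph{Models of random regular graphs}, Surveys in Combinatorics, 1999, London Math. Soc. Lecture Note Ser., vol.~267, Cambridge Univ. Press, 1999, pp.~239--298.

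\end{thebibliography}

\end{document}
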